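# Exact trace and embedding theorems for virtually continuous functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershik, Zatitskiy and Petrov proved that virtually continuous functions have traces on all bistochastic measures, and that certain Sobolev spaces consist of such functions. We turn both statements into equivalences. The distance from a function to the virtually continuous functions is exactly the defect of its traces. On a cube we find the optimal rearrangement-invariant Sobolev hypothesis of every order. On an arbitrary metric measure space we give a necessary and sufficient metric condition for the first-order embedding, for increments in $L^p$ ($1<p<\infty$), in reflexive Orlicz spaces and in Marcinkiewicz spaces. This also gives two-sided bounds for suprema of processes with such increments, without assumptions on the metric.

## 1. Known and new results

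### Definitions

Let $m$ be a Borel probability measure on a product $Z=X_1\times\dots\times X_k$ of standard Borel spaces, with marginals $\mu_i$. A *box* is a product of Borel sets. A *step function* is a finite linear combination of indicators of boxes.

A measurable $f$ is *virtually continuous* if for each $\varepsilon>0$ there are sets $X_i'$ with $\mu_i(X_i')>1-\varepsilon$ and a step function $g$ such that $|f-g|\le\varepsilon$ almost everywhere on $\prod X_i'$. In the setting of [VZP] this is equivalent to the original definition [VZP, Theorem 6]. Put
$$\|f\|=\inf\Big\{\sum_i\int a_i\,d\mu_i:\ a_i\ge0,\ |f|\le\sum_i a_i(x_i)\ \ m\text{-a.e.}\Big\}.$$
The space $VC^1$ consists of the virtually continuous functions of finite norm.

Outside Theorem 1 we take $k=2$ and $m=\mu\times\nu$ on $X\times Y$, with $\mu$ atomless. We write $f_y=f(\cdot,y)$.

Throughout, $E$ is a rearrangement-invariant Banach function space on $(0,1)$ in the sense of [BS], with $\|1\|_E=1$. For a function $g$ on any probability space, $g^*$ is its decreasing rearrangement, $g^{**}(t)=t^{-1}\int_0^tg^*$, and $\|g\|_E=\|g^*\|_E$. Recall that $g\mapsto g^{**}(t)$ is a norm and that $g^{**}\le h^{**}$ implies $\|g\|_E\le\|h\|_E$.

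### Previous results

The trace theorem of [VZP] concerns two independent variables and has two parts.

* **Duality** [VZP, Theorem 11]. The dual of $VC^1$ is the space of signed measures whose variation has bounded marginal densities. Thus functions in $VC^1$ can be integrated over singular bistochastic measures.
* **Embedding** [VZP, Theorem 14]. If $\dim\Omega_2=d$, and $pl>d$ or $(p,l)=(1,d)$, then $W^l_p(\Omega_1\times\Omega_2)$ embeds in $VC^1$, locally in $\Omega_2$.

They also show that $f$ is virtually continuous if its sections form a separable subset of $L^\infty$ [VZP, Theorem 4].

I know of no later strengthening of these statements. The closest results are the following. Kellerer [K] proved transport duality for Borel costs. Beiglböck and Pratelli [BP] identified the relaxation of $\lambda\mapsto\int c\,d\lambda$ for everywhere defined costs of two variables, which gives a qualitative converse to the trace theorem in that setting.

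The first-order embedding problem is related to Talagrand's question [T]: when are all processes with $\|\zeta_s-\zeta_t\|_E\le\rho(s,t)$ bounded? For Orlicz norms a majorizing measure suffices [T, B1], but it is not always necessary. Exact answers are known for norms of exponential type and for special metrics. These include certain translation-invariant metrics [T, B2], and metrics $\rho$ for which $\rho^a$ is a metric for some $a>1$ [B3].

### The converse of the trace theorem

Let $Q$ be the set of signed measures $\eta$ on $Z$ such that the marginals of $|\eta|$ are at most $\mu_i$ and $|\eta|$ vanishes on every $m$-null box. The last condition is automatic when $m$ is a product. Give $Q$ the topology of convergence on each box, and let $Q_0=\{\eta\in Q:\eta\ll m\}$.

**Theorem 1.** *For every $k$ and $m$, the set $Q$ is the unit ball of $(VC^1)^*$, and $Q_0$ is dense in $Q$. If $\|f\|<\infty$, then*
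$$\operatorname{dist}(f,VC^1)=\max\Big\{\limsup_n\int f\,d\eta_n:\ \eta_n\in Q_0,\ \eta_n\to0\Big\}.\tag{1}$$
*Hence $f$ is virtually continuous if and only if $\eta\mapsto\int f\,d\eta$ extends continuously from $Q_0$ to $Q$. When $m$ is a product, this holds if and only if $\int f\,d\lambda_n$ converges for every convergent sequence of probability measures $\lambda_n\ll m$ with marginals $\mu_i$.*

### The optimal Sobolev theorem on a cube

Let $\Omega=(0,1)^d$. Let $W^l_1(\Omega;E)$ consist of the functions on $X\times\Omega$ whose weak derivatives in $y$ satisfy
$$\sum_{|\alpha|\le l}\int_\Omega\|\partial_y^\alpha f(\cdot,y)\|_E\,dy<\infty .$$

**Theorem 2.** *Let $1\le l\le d$. If $E\subset L^{d/l,1}$, then $W^l_1(\Omega;E)$ embeds continuously in $VC^1$. Otherwise it contains a function that is not virtually continuous.*

We have $L^p\subset L^{d/l,1}$ exactly when $pl>d$ or $l=d$. So Theorem 2 contains both cases of the embedding theorem of [VZP]: cover a compact subset of $\Omega_2$ by cubes, and discard derivatives of order above $d$.

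Only $L^1$ integrability in $y$ is now required. For $l<d$ the sections $f(x,\cdot)$ need not be continuous, so the argument of [VZP] does not apply.

### The exact criterion on an arbitrary metric measure space

Let $(Y,\nu,\rho)$ be an *admissible triple*: $\nu$ is a Borel probability measure on a standard Borel space, and $\rho$ is a Borel semimetric making $Y$ separable. Atoms are allowed. Fix $o\in Y$. Let $\mathrm{Lip}(E)$ be the set of Borel functions $f$ on $X\times Y$ with
$$f_o=0,\qquad \|f_s-f_t\|_E\le\rho(s,t)\quad(s,t\in Y).$$

For a semimetric $\theta$, let $\operatorname{mst}_\theta(F)$ be the length of a minimal spanning tree of a finite set $F$. For Borel $A\subset Y$ and $b\ge0$ put
$$K_\theta(b;A)=\inf_{F\ni o\ \text{finite}}\Big\{\int_A\theta(y,F)\,d\nu+b\operatorname{mst}_\theta(F)\Big\}.$$
Define
$$\Gamma_E(A)=\sup\sum_{n\ge0}K_{\theta_n}(2^{-n};A),$$
where the supremum is over all sequences of semimetrics satisfying
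$$\Big\|\sum_n\theta_n(s,t)1_{(0,2^{-n})}\Big\|_E\le\rho(s,t)\quad(s,t\in Y).\tag{2}$$

We treat two classes of spaces.

* **Regular spaces** are those with nontrivial Boyd indices. Equivalently, the dilations $\mathcal D_sg(t)=g(t/s)1_{\{t<s\}}$ satisfy $\|\mathcal D_s\|\to0$ as $s\to0$ and $\|\mathcal D_s\|/s\to0$ as $s\to\infty$. Examples are $L^p$ and $L^{p,q}$ for $1<p<\infty$, and all reflexive Orlicz spaces.
* **Marcinkiewicz spaces** $M_\xi$ have norm $\sup_tg^{**}(t)/\xi^{**}(t)$, where $\xi=\xi^*$ and $\int_0^1\xi=1$. Examples are weak $L^p$ for $p>1$, $\exp L^a$, and $L^\infty$. We write $\tau(u)=|\{\xi>u\}|$.

**Theorem 3.** *Let $E$ be regular or of the form $M_\xi$.*

*(a) For every Borel $A\subset Y$,*
$$\tfrac1{30}\Gamma_E(A)\le\sup_{f\in\mathrm{Lip}(E)}\|f1_{X\times A}\|\le C_E\Gamma_E(A).$$
*If $\Gamma_E(A)<\infty$, all the functions $f1_{X\times A}$ belong to $VC^1$.*

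*(b) Every $f\in\mathrm{Lip}(E)$ is virtually continuous if and only if $\Gamma_E(A)<\infty$ for sets $A$ of measure arbitrarily close to $1$.*

*(c) For $E=M_\xi$ one can take $C_E=108$, and $\Gamma_E(A)$ is equivalent, with universal constants, to*
$$I(A)=\int_0^\infty K_\rho(\tau(u);A)\,du .$$

For $E=L^\infty$, $I$ is finite on bounded sets, and we recover the separability criterion of [VZP]. For $E=L^p$ the left side of (2) is comparable to $(\sum 2^{-n}\theta_n^p)^{1/p}$, so
$$\Gamma_{L^p}(A)\asymp_p\sup\Big\{\sum_n2^{n/p}K_{\theta_n}(2^{-n};A):\ \sum_n\theta_n^p\le\rho^p\Big\}.$$

Let $\beta(y,r)$ be the $\nu$-measure of the closed ball $B(y,r)$.

**Corollary 4.** *For $\mathrm{Lip}(M_\xi)$ to consist of virtually continuous functions, it is necessary that $\int_0^1\xi(\beta(y,r))\,dr<\infty$ for almost every $y$. The same condition with $\xi^{**}$ is sufficient. In particular, for weak $L^p$ with $1<p<\infty$, the exact criterion is*
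$$\int_0^1\beta(y,r)^{-1/p}\,dr<\infty\quad\text{for }\nu\text{-almost every }y.$$

For general $\xi$, the order of magnitude of $\beta$ does not determine the answer (Section 7).

**Corollary 5.** *Let $E$ be as in Theorem 3 and let $(Y,\rho)$ be any finite metric space. Then*
$$\sup\Big\{\mathbb E\max_t|\zeta_t-\zeta_o|:\ \|\zeta_s-\zeta_t\|_E\le\rho(s,t)\Big\}\asymp\sup_\nu\Gamma_E(Y).$$
*The constants depend only on $E$, and are universal for the spaces $M_\xi$.*

**Scope.** The lower bound in (a) and the necessity in (b) are proved for every $E$. Sufficiency is proved only for the two classes above. It is false for $L^1$: on $[0,1]$, fine grids give $\Gamma_{L^1}\le1$, while $1_{\{x<y\}}\in\mathrm{Lip}(L^1)$ is not virtually continuous [VZP].

**Borrowed ideas.** The functional $K$ is the rent-or-buy cost of network design. Section 4 adapts the dual "moat" constructions of [AKR, SK], and uses balls of prescribed mass as in [B1]. Section 5 uses the light trees of [KRY], layered as in [GP]. The sampling estimate in Section 7 follows [GKR]. Section 6 uses a change of measure of Nikishin–Maurey type.

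We use the minimax theorem in this form: $\min\sup=\sup\min$ for a real biaffine function on two convex sets, if the minimizing set is compact and the function is continuous in that variable.

## 2. Proof of Theorem 1

The norm $\|\cdot\|$ dominates the $L^1(m)$ norm. It is complete, since majorants can be summed. If $|f|\le\sum a_i$, then the truncation $f_M$ at levels $\pm M$ satisfies $|f-f_M|\le\sum(a_i-M/k)_+$. So $f_M\to f$ in norm when $\|f\|<\infty$.

It follows that $VC^1$ is the closure of the step functions. Indeed, a norm limit of step functions is virtually continuous by Markov's inequality. Conversely, if $f$ is virtually continuous and $|f|\le M$, the definition provides a step function $g$ with $|f-g|\le\varepsilon+2M\sum1_{X_i\setminus X_i'}$.

**Norm duality.** We claim that, for $\|f\|<\infty$,
$$\|f\|=\sup_{\eta\in Q_0}\int f\,d\eta.\tag{3}$$
Call the right side $s$. Clearly $s\le\|f\|$. For the converse we may assume $0\le f\le M$. For bounded $h\ge0$, let $h_i$ be the density of the $i$-th marginal of $hm$. Minimax gives
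$$\min_{0\le a_i\le M}\Big[\sum\int a_i+N\int\Big(f-\sum a_i\Big)_+\Big]=\sup_{0\le h\le N}\Big[\int fh-M\sum\int(h_i-1)_+\Big].$$
The function $h'=h/\max(1,h_1,\dots,h_k)$ satisfies $h'm\in Q_0$ and $\int(h-h')\le\sum\int(h_i-1)_+$. So the right side is at most $s$. A weak $L^2$ cluster point of the minimizers as $N\to\infty$ satisfies $f\le\sum a_i$ and $\sum\int a_i\le s$. This proves (3).

**The dual space.** We may assume that each $X_i$ is the Cantor set. For boxes $R,R'$ with sides $A_i,A_i'$,
$$\|1_R-1_{R'}\|\le\sum\mu_i(A_i\triangle A_i').\tag{4}$$

Let $\Lambda\in(VC^1)^*$ have norm at most $1$. Its action on $C(Z)$ is given by a signed measure $\eta$. Testing on continuous functions dominated by $1_A(x_i)$, with $A$ clopen, shows that the marginals of $|\eta|$ are at most $\mu_i$. By (4) and approximation by clopen boxes, $\Lambda(1_R)=\eta(R)$ for all boxes. If $m(R)=0$, then $\eta$ vanishes on all sub-boxes of $R$, so $|\eta|(R)=0$. Thus $\eta\in Q$.

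Conversely, let $\eta\in Q$, and let $g$ be a step function with $|g|\le\sum a_i$ almost everywhere. The set $\{|g|>\sum a_i\}$ is a countable union of $m$-null boxes, hence is $|\eta|$-null. Therefore $|\int g\,d\eta|\le\|g\|$.

So $Q$ is the dual ball, with its weak-star topology. It is compact and metrizable, since $VC^1$ is separable by (4). Density of $Q_0$ follows from (3) and the bipolar theorem.

**The distance formula.** If $\eta_n\to0$ in $Q_0$ and $g\in VC^1$, then $\limsup\int f\,d\eta_n\le\|f-g\|$.

For the opposite inequality, choose increasing finite-dimensional spaces $V_n$ with dense union in $VC^1$. Let $L$ be the span of $Q_0$, normed so that $Q_0$ is its unit ball. By (3), functions of finite norm embed isometrically in $L^*$. Extend the restriction of $f$ to $V_n^\perp\subset L$ to a functional on $L$ of the same norm. The extension differs from $f$ by an element of $V_n$. Hence some $\eta_n\in Q_0\cap V_n^\perp$ satisfies
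$$\int f\,d\eta_n\ge\operatorname{dist}(f,V_n)-1/n\ge\operatorname{dist}(f,VC^1)-1/n .$$
These measures tend to zero, which proves (1) and the extension criterion.

**Exact marginals.** Let $m$ be a product. If $f\in VC^1$, the asserted convergence follows from the duality. Otherwise take $\eta_n\to0$ with $\int f\,d\eta_n\to\delta>0$. Along a subsequence, the positive and negative parts $\eta_n^\pm$ converge to a common limit.

Complete $\frac12\eta_n^\pm$ to a probability measure $\lambda_n^\pm$ with marginals $\mu_i$, by adding $c^{1-k}$ times the product of the missing marginals. Here $c\ge\frac12$ is their common mass. The added measures have densities at most $2^{k-1}$, and for both signs they converge on boxes to the same limit. Their integrals of $f\in L^1(m)$ therefore have the same limit. Thus $\lambda_n^+$ and $\lambda_n^-$ have a common limit, while $\int f\,d\lambda_n^+-\int f\,d\lambda_n^-\to\delta/2$. Interlacing the two sequences finishes the proof. ∎

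## 3. Proof of Theorem 2

The following lemma is also needed later.

**Lemma 6.** *Let $(Y,\nu,\rho)$ be admissible and let $T:X\to Y$ preserve measure. Let $F:X\times Y\to[0,\infty]$ be Borel and lower semicontinuous in $y$. If $F\le a(x)+b(y)$ almost everywhere, with Borel $a,b$ taking values in $[0,\infty]$, then $F(x,Tx)\le a(x)+b(Tx)$ almost everywhere.*

*In particular, if $F$ agrees almost everywhere with a virtually continuous function, then $F(x,Tx)<\infty$ almost everywhere.*

*Proof.* Add $|\arctan b(s)-\arctan b(t)|$ to $\rho(s,t)$. The new semimetric is separable, so the support $Y_0$ of $\nu$ in it has full measure. For almost every $x$, the set $\{y:F(x,y)>a(x)+b(y)\}$ is open and null, and hence misses $Y_0$. This proves the first assertion.

A virtually continuous function is essentially bounded, say by $M$, on a set $X'\times Y'$ whose sides have measure as close to $1$ as we wish. Take $a=M$ on $X'$, $b=0$ on $Y'$, and both infinite elsewhere. ∎

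**Sufficiency.** Sobolev's integral representation [M, §1.1.10] states that, for $g\in W_1^l(\Omega)$,
$$g(y)=\sum_{|\alpha|\le l}\int_\Omega k_\alpha(y,z)\partial^\alpha g(z)\,dz\quad\text{a.e.},\qquad |k_\alpha(y,z)|\le C|y-z|^{l-d}.$$
Apply it to almost every section $f(x,\cdot)$. It suffices to prove that each operator $\mathcal KG(x,y)=\int k_\alpha(y,z)G(x,z)\,dz$ maps $L^1(\Omega;L^{d/l,1})$ boundedly into $VC^1$.

Let $G=1_A(x)1_B(z)$ with $r=\mu(A)^{1/d}>0$. Then $\mathcal KG$ is $1_A(x)$ times a bounded function of $y$, so it lies in $VC^1$. Moreover,
$$|\mathcal KG(x,y)|\le Cr^{l-d}|B|1_A(x)+C\int_B|y-z|^{l-d}1_{\{|y-z|<r\}}\,dz .$$
Thus $\|\mathcal KG\|\le C'\mu(A)^{l/d}|B|$.

The norm of $L^{d/l,1}$ is a constant multiple of $\int_0^\infty\mu(|g|>u)^{l/d}du$. Decomposing a simple function $g$ into layers gives $\|\mathcal K(g\otimes1_B)\|\le C''\|g\|_{d/l,1}|B|$. Finite sums of such tensors with disjoint sets $B$ are dense in $L^1(\Omega;L^{d/l,1})$. The bound extends by continuity. The extension equals $\mathcal K$ because $\mathcal K$ is bounded on $L^1(X\times\Omega)$.

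**Necessity.** If $E\not\subset L^{d/l,1}$, take a nonnegative decreasing $\gamma\in E$ with $\int_0^1\gamma(t)t^{l/d-1}dt=\infty$. Then $c_n=\gamma(2^{-nd})$ satisfies $\sum_{n\ge1}c_n2^{-nl}=\infty$.

Choose a smooth $0\le\phi\le1$, compactly supported in $(-\frac12,\frac12)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$. Put
$$g(y)=\sum_{n\ge1}c_n2^{-nl}\phi(2^ny).$$
The derivatives of positive order of the summands are nonzero on disjoint shells. Hence, for $|\alpha|\le l$, the series for $\partial^\alpha g$ is absolutely dominated by $C\gamma((2|y|_\infty)^d)$. On $(-\frac12,\frac12)^d$ this majorant is equimeasurable with $C\gamma$.

Extend $g$ periodically, identify $X$ with $\Omega$, and set $f(x,y)=g(x-y)$. Then $f\in W_1^l(\Omega;E)$. It is lower semicontinuous and infinite on the diagonal. By Lemma 6 it is not virtually continuous. ∎

## 4. Theorem 3: the lower bound

If $\int_A\rho(y,o)\,d\nu=\infty$, all the quantities in (a) and (c) are infinite: take $f=\rho(y,o)$ and $\theta_0=\rho$. In Sections 4 and 5 we assume this integral is finite, write $\sigma=\nu|_A$, and omit $A$ from $K$. Every semimetric used is bounded by a multiple of $\rho$, and so is Borel and separable.

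**Lemma 7.** *Let $\theta$ be such a semimetric and let $0<b\le1$. There is a Borel $w:Y\times Y\to[0,\infty)$, with $w(x,o)=0$ and $\int w(y,y)\,d\nu<\infty$, such that*
$$|w(x,s)-w(x,t)|\le\theta(s,t),\qquad\int|w(x,s)-w(x,t)|\,d\nu(x)\le b\,\theta(s,t),$$
$$\int w(y,y)\,d\sigma\ge K_\theta(b)/30 .$$

*Proof.* We may assume $K_\theta(b)>0$. Balls are closed $\theta$-balls. Both kernels constructed below are set to zero for $x\notin A$. Define the $1$-Lipschitz function
$$r(y)=r_b(y)=\min\big\{\theta(y,o),\ \inf\{t\ge0:\sigma(B(y,t))\ge b\}\big\},\qquad\bar r=\int r\,d\sigma .$$

*Step 1: a local kernel.* Put $w_1(x,s)=(r(x)/2-\theta(x,s))_+$. It vanishes at $s=o$ and is $1$-Lipschitz in $s$. If $w_1(x,s)>0$, then $\theta(x,s)<r(s)$. For fixed $s$, the set of such $x$ has $\sigma$-measure at most $b$. Consequently
$$\int|w_1(x,s)-w_1(x,t)|\,d\nu\le2b\,\theta(s,t),\qquad\int w_1(y,y)\,d\sigma=\bar r/2 .$$

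For any finite $F\ni o$, the number $w_1(y,y)$ is at most $\theta(y,F)$ plus the sum of the absolute increments of $w_1(y,\cdot)$ over a minimal spanning tree of $F$. Integrating gives a bound used in Section 7:
$$\bar r\le4K_\theta(b).\tag{5}$$

*Step 2: a net.* Fix $\varepsilon>0$ and put $z_0=o$. As long as
$$U_j=\{y:\theta(y,\{z_0,\dots,z_{j-1}\})>2r(y)+\varepsilon\}$$
is nonempty, choose $z_j\in U_j$ with $r_j:=r(z_j)\le\inf_{U_j}r+\varepsilon$. Let $B_j=B(z_j,r_j)$.

Since $\theta(z_j,o)>r_j$, we have $\sigma(B_j)\ge b$. For $1\le i<j$ we have $\theta(z_i,z_j)>2r_j+\varepsilon\ge r_i+r_j$, so the balls are disjoint. The process therefore stops, at a finite set $F$ with $\theta(\cdot,F)\le2r+\varepsilon$.

If $y\in B_j\cap U_j$, then $r_j\le r(y)+\varepsilon$. If $y\in B_j\setminus U_j$, the triangle inequality gives $2r_j+\varepsilon<r_j+2r(y)+\varepsilon$. In both cases $r_j\le2r(y)+\varepsilon$. We obtain
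$$b\sum_{j\ge1}r_j\le2\bar r+\varepsilon,\qquad b\operatorname{mst}_\theta(F)\ge K_\theta(b)-2\bar r-\varepsilon .\tag{6}$$

*Step 3: a kernel for the tree.* Let $\kappa(u)$ be the number of components of the graph on $F$ that joins points at distance less than $u$. Kruskal's algorithm gives
$$\operatorname{mst}_\theta(F)=\int_0^\infty(\kappa(u)-1)\,du.\tag{7}$$

The open $u$-neighbourhoods of the components at threshold $2u$ are disjoint. For $j\ge1$, let $V_j(u)$ be the neighbourhood of the component of $z_j$ if $j$ is the least index in that component, and let it be empty otherwise. Put $v_j(s)=\int_0^\infty1_{V_j(u)}(s)\,du$. These functions are bounded and vanish at $o$. By (7), $\sum_jv_j(z_j)=\frac12\operatorname{mst}_\theta(F)$.

Given $s,t$, let $a=\min(\theta(s,F),\theta(t,F))$. For $u\le a$, neither point lies in any of the neighbourhoods. For $u>a+\theta(s,t)$, both lie in the same one. Hence each $v_j$ is $1$-Lipschitz, and $\sum_j|v_j(s)-v_j(t)|\le2\theta(s,t)$.

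Set
$$w_2(x,s)=\sum_{j\ge1}\frac b{\sigma(B_j)}1_{B_j}(x)v_j(s).$$
It satisfies the same two increment bounds as $w_1$. By (6),
$$\int w_2(y,y)\,d\sigma\ge b\sum_j(v_j(z_j)-r_j)\ge\tfrac12K_\theta(b)-3\bar r-\tfrac32\varepsilon .$$
For small $\varepsilon$, the kernel $w=(6w_1+w_2)/14$ has all the required properties. ∎

Let $\mathcal W$ be the convex set of Borel kernels $w:Y\times Y\to[0,\infty)$ that are $\rho$-continuous in the second variable and satisfy
$$w(\cdot,o)=0,\qquad\|w(\cdot,s)-w(\cdot,t)\|_E\le\rho(s,t),\qquad\int w(y,y)\,d\nu<\infty .$$

Given a sequence satisfying (2), apply Lemma 7 to $(\theta_n,2^{-n})$ for $n\le N$, and let $w$ be the sum of the resulting kernels. Its increment $g=w(\cdot,s)-w(\cdot,t)$ satisfies
$$\int_0^ug^*\le\sum_n\theta_n(s,t)\min(u,2^{-n})=\int_0^u\sum_n\theta_n(s,t)1_{(0,2^{-n})}.$$
By (2), $w\in\mathcal W$. Therefore
$$\Gamma_E(A)\le30\sup_{w\in\mathcal W}\int_Aw(y,y)\,d\nu.\tag{8}$$

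Since $\mu$ is atomless, there is a measure-preserving Borel map $T:X\to Y$. For $w\in\mathcal W$, the function $f(x,y)=w(Tx,y)$ belongs to $\mathrm{Lip}(E)$. Apply Lemma 6 to any majorant $a+b$ of $f1_{X\times A}$, with $b$ changed to $\infty$ off $A$. This gives $\int_Aw(y,y)\,d\nu\le\|f1_{X\times A}\|$, and proves the lower bound in (a).

## 5. Theorem 3: the upper bound

**Lemma 8** (after [KRY]). *Let $o\in F\subset G$ be finite sets in a semimetric space. There is a family of edges on $G$, of total length at most $3\operatorname{mst}(G)$, in which every $z\in G$ is joined to $F$ by a path of length at most $3\operatorname{dist}(z,F)$.*

*Proof.* Traversing a minimal spanning tree, list $G$ as a path $z_0=o,z_1,\dots,z_n$ of length at most $2\operatorname{mst}(G)$. Let $t_i$ be its length up to $z_i$, and let $d_i=\operatorname{dist}(z_i,F)$.

Mark the index $0$. Successively mark $i$ if $d_j+t_i-t_j>3d_i$, where $j$ is the last marked index. Add to the path an edge from each marked point to a nearest point of $F$. The required paths now exist. Summing the marking inequalities gives $2\sum_{i\text{ marked}}d_i\le t_n\le2\operatorname{mst}(G)$. ∎

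**Lemma 9.** *Let $f$ be Borel with $f_o=0$. For $k\ge0$, let $D_k=u_k\rho_k$ and $H_k=c_k\rho_k$ be nonnegative multiples of a semimetric $\rho_k$, with $u_1>0$. Suppose that*
$$D_{k+1}\ge7D_k,\qquad H_{k+1}\le\tfrac12H_k,\qquad\int\big(|f_s-f_t|-D_k(s,t)\big)_+d\mu\le H_k(s,t).\tag{9}$$
*Let $G_k\ni o$ be finite sets, with $G_0=\{o\}$ and*
$$S=\sum_{k\ge0}\Big(\int D_k(y,G_k)\,d\sigma+\operatorname{mst}_{H_k}(G_{k+1})\Big)<\infty .$$
*Then $f1_{X\times A}\in VC^1$ and $\|f1_{X\times A}\|\le6S$.*

*Proof.* Put $F_k=G_0\cup\dots\cup G_k$. Apply Lemma 8 to $F_k\subset F_{k+1}$ in the semimetric $\rho_k$. Let $p_k(z)\in F_k$ be the end of the path from $z$. Define
$$a_k(x)=\sum_{\text{edges }st}\big(|f(x,s)-f(x,t)|-D_k(s,t)\big)_+ .$$
For $z\in F_{k+1}$ we have
$$|f(x,z)-f(x,p_kz)|\le a_k(x)+3D_k(z,F_k),\qquad D_k(z,p_kz)\le3D_k(z,F_k).\tag{10}$$
All the $G_j$ contain $o$, and the $H_k$ decrease geometrically. Therefore
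$$\sum_k\int a_k\le3\sum_k\sum_{j\le k}\operatorname{mst}_{H_k}(G_{j+1})\le6\sum_j\operatorname{mst}_{H_j}(G_{j+1}).\tag{11}$$

Fix $N$. For $M\ge N$ let $P_M=p_N\circ\dots\circ p_{M-1}:F_M\to F_N$, with $P_N$ the identity. We claim that, for $z\in F_M$,
$$|f(x,z)-f(x,P_Mz)|\le\sum_{k=N}^{M-1}\big(a_k(x)+6D_k(z,F_k)\big).\tag{12}$$
Argue by induction on $M$, using $\sum_{k<M}D_k\le D_M/6$. For $z\in F_{M+1}$, apply (12) at $p_Mz$. Replacing $p_Mz$ by $z$ on its right side costs at most $D_M(z,p_Mz)\le3D_M(z,F_M)$. Adding (10) proves (12) for $M+1$.

Choose a Borel $D_M$-nearest point $z_M(y)\in F_M$. At $z=z_M(y)$, the right side of (12) is at most
$$\sum_{k\ge N}a_k(x)+6\sum_{k\ge N}D_k(y,F_k).\tag{13}$$

For $M\ge1$ we have $\|f_s-f_t\|_1\le(D_1+H_1)(s,t)\le(1+c_1/u_1)D_M(s,t)$. Hence
$$\sum_M\int\|f_y-f_{z_M(y)}\|_1\,d\sigma<\infty,$$
and $f(x,z_M(y))\to f(x,y)$ almost everywhere on $X\times A$.

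Order the finite set $F_N$, and let $\pi_N(y)$ be its first point that equals $P_Mz_M(y)$ for infinitely many $M$. This map is Borel, and $|f(x,y)-f(x,\pi_Ny)|$ is bounded by (13) almost everywhere on $X\times A$.

The function $f(x,\pi_Ny)1_A(y)$ is a finite sum of products of an integrable function of $x$ and an indicator in $y$. So it lies in $VC^1$. By (11) and (13), it converges in norm to $f1_{X\times A}$ as $N\to\infty$. Taking $N=0$ gives the bound $6S$. ∎

### Regular spaces

Choose a power of two $q\ge16$ with $\|\mathcal D_{1/q}\|\le1/14$ and $\|\mathcal D_q\|\le q/4$. Put $b_k=q^{-k}$. Given $f\in\mathrm{Lip}(E)$, define
$$\delta_j(s,t)=(f_s-f_t)^{**}(b_j),\qquad D_k=\sum_{j\ge0}\omega_{k-j}\delta_j,\qquad H_k=b_kD_k,$$
where $\omega_i=7^i$ for $i\ge0$ and $\omega_i=(q/2)^i$ for $i<0$. The $\delta_j$ are semimetrics.

We first show that the $D_k$ are finite and satisfy (2) up to a constant. Fix $s,t$, and put $g=f_s-f_t$ and $h=\sum_j\delta_j(s,t)1_{(0,b_j)}$. Then
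$$h=\sum_{i\ge0}\mathcal D_{1/q}^{\,i}h_0,\qquad\text{where }h_0=\sum_j\delta_j(s,t)1_{[b_{j+1},b_j)}\le g^{**}.$$
In a regular space $\|g^{**}\|_E\le C\|g\|_E$, by the Lorentz–Shimogaki theorem [BS, Ch. 3, §5]. Thus $\|h\|_E\le2C\rho(s,t)$. Since $\omega_i\|\mathcal D_{q^{-i}}\|\le2^{-|i|}$,
$$\Big\|\sum_kD_k(s,t)1_{(0,b_k)}\Big\|_E\le\sum_{i\in\mathbb Z}\omega_i\|\mathcal D_{q^{-i}}h\|_E\le6C\rho(s,t).$$
The $b_k$ are distinct powers of two, so $\sum_kK_{D_k}(b_k)\le6C\,\Gamma_E(A)$.

Next we check (9). Its first two inequalities follow from $7\le\omega_{i+1}/\omega_i\le q/2$. The third follows from $D_k\ge\delta_k$ and
$$\int(|g|-g^{**}(b))_+\le\int_0^bg^*=b\,g^{**}(b).$$

Finally, $D_0(y,o)\le D_0(y,F)+\operatorname{mst}_{D_0}(F)$ for every $F\ni o$, so $\int D_0(y,o)\,d\sigma\le K_{D_0}(1)$. Also $H_{k-1}\le qb_kD_k$. For $k\ge1$ choose $G_k$ nearly optimal for $K_{D_k}(b_k)$, with summable errors. Then $S\le q\sum_kK_{D_k}(b_k)+\varepsilon$. Lemma 9 proves (a) with $C_E=36qC$.

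### Marcinkiewicz spaces

Put $\Phi(u)=\int(\xi-u)_+=\int_u^\infty\tau$. If $\|g\|_{M_\xi}\le1$, then
$$\int(|g|-u)_+=\sup_{0\le t\le1}\Big(\int_0^tg^*-ut\Big)\le\Phi(u).$$

Let $u_0=0$, and let $u_k$ be the least $u\ge7u_{k-1}$ with $\Phi(u)\le\frac12\Phi(u_{k-1})$. Then $u_1>0$. For each $k\ge1$, either $u_k=7u_{k-1}$ or $\Phi(u_k)=\frac12\Phi(u_{k-1})$.

Conditions (9) hold for every $f\in\mathrm{Lip}(E)$ with $D_k=u_k\rho$ and $H_k=\Phi(u_k)\rho$. The infimum of $S$ over the sets $G_k$ is
$$S_0=\sum_{k\ge1}u_kK_\rho\big(\Phi(u_{k-1})/u_k\big).$$

We claim that $S_0\le9I(A)$. The function $K_\rho$ is concave, nondecreasing and bounded, and $K_\rho(0+)=0$ by separability. It is therefore a positive mixture of the functions $b\mapsto\min(b,t)$, $t>0$. Since
$$\int_0^\infty\min(\tau(u),t)\,du=\min_{v\ge0}(tv+\Phi(v)),$$
it suffices to prove
$$\sum_{k\ge1}\min(\Phi(u_{k-1}),tu_k)\le9(tv+\Phi(v))\qquad(v\ge0).$$
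Let $u_{j-1}\le v<u_j$. The terms with $k<j$ sum to at most $\frac76tv$. Those with $k>j$ sum to at most $2\Phi(v)$. By the alternative above, the $j$-th term is at most $7tv$ or at most $2\Phi(v)$. This proves the claim. If $I(A)<\infty$, Lemma 9 now gives $f1_{X\times A}\in VC^1$ with norm at most $54I(A)$.

To compare $I$ with $\Gamma_E$, put $e_n=|\{u:2^{-n}\le\tau(u)<2^{1-n}\}|$. Then $\sum_ne_n1_{(0,2^{-n})}\le\xi$, so $\theta_n=e_n\rho$ satisfies (2). Since $K_\rho(2b)\le2K_\rho(b)$, we get $I(A)\le2\Gamma_E(A)$. Together with Section 4,
$$\tfrac1{60}I(A)\le\tfrac1{30}\Gamma_E(A)\le\sup_f\|f1_{X\times A}\|\le54I(A)\le108\,\Gamma_E(A).$$
This completes (a) and (c).

## 6. Proof of Theorem 3(b)

Sufficiency follows from (a) and the definition of virtual continuity.

Suppose that every $f\in\mathrm{Lip}(E)$ is virtually continuous. We claim that the diagonals $w(y,y)$, $w\in\mathcal W$, are bounded in probability. Otherwise there are $\delta>0$ and $w_n\in\mathcal W$ with $\nu\{w_n(y,y)>4^n\}\ge\delta$. The kernel $w=\sum_{n\ge1}2^{-n}w_n$ is lower semicontinuous in its second variable, and $w(y,y)=\infty$ on a set of measure at least $\delta$.

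For each $s$, the series for $w(\cdot,s)$ converges in $E$ and almost everywhere. Hence $w(Tx,y)$, with infinite values replaced by zero, belongs to $\mathrm{Lip}(E)$. The replacement affects only a null set. This contradicts Lemma 6 and proves the claim.

Given $\varepsilon>0$, choose $M$ with $\nu\{w(y,y)>M\}\le\varepsilon$ for all $w\in\mathcal W$. The set
$$P=\Big\{\phi\in L^\infty(\nu):0\le\phi\le1,\ \int\phi\ge1-\varepsilon\Big\}$$
is convex and weak-star compact. For each $w$, the function $\phi=1_{\{w(y,y)\le M\}}$ lies in $P$ and satisfies $\int w(y,y)\phi\,d\nu\le M$. By minimax, a single $\phi\in P$ satisfies this inequality for all $w\in\mathcal W$.

Let $A$ be the intersection of $\{\phi\ge\frac12\}$ with a sufficiently large ball. Then $\nu(A)\ge1-3\varepsilon$, and (8) gives $\Gamma_E(A)\le60M$. ∎

## 7. The corollaries and an example

**Proof of Corollary 4: necessity.** Suppose $I(A)<\infty$, and let $\sigma=\nu|_A$. For the radius in Lemma 7, with $\theta=\rho$, Fubini's theorem gives
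$$\int_0^\infty r_{\tau(u)}(y)\,du=\int_0^{\rho(y,o)}\xi(\sigma(B(y,t)))\,dt\ge\int_0^{\rho(y,o)}\xi(\beta(y,t))\,dt .$$
By (5), this is finite for almost every $y\in A$. Almost every $y$ has $\beta(y,t)>0$ for all $t>0$, so only convergence at $t=0$ matters. The points with $\rho(y,o)=0$ either form a null set or have $\beta(y,0)>0$. Theorem 3(b) now gives necessity.

**Sufficiency.** The function $J(y)=\int_0^1\xi^{**}(\beta(y,r))\,dr$ is lower semicontinuous by Fatou's lemma. So $A=\{J\le M\}\cap B(o,M)$ is closed. Its measure tends to $1$ as $M\to\infty$.

Using a countable dense subset of $A$, choose a Borel map $\pi:Y\to A$ that is the identity on $A$ and satisfies $\rho(z,\pi z)\le2\rho(z,A)$. The probability measure $\nu'=\pi_*\nu$ dominates $\nu|_A$. Its ball measures satisfy $\beta'(y,3r)\ge\beta(y,r)$ for $y\in A$.

Sample $z_1,z_2,\dots$ independently from $\nu'$, and let $F_i=\{o,z_1,\dots,z_i\}$. The numbers $e_i=\mathbb E\int\rho(y,F_i)\,d\nu'$ decrease and satisfy
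$$e_i\le\int\!\!\int_0^M(1-\beta'(y,r))^i\,dr\,d\nu',\qquad\mathbb E\operatorname{mst}_\rho(F_n)\le\sum_{i<n}e_i .$$
The second inequality comes from joining each point to its nearest predecessor. For $0<b\le1$ and $n=\lfloor1/b\rfloor$ we obtain
$$K_\rho(b;A)\le2b\sum_{i=0}^ne_i\le4\int\!\!\int_0^M\min\Big(1,\frac b{\beta'(y,r)}\Big)dr\,d\nu' .$$
Since $\int_0^\infty\min(1,\tau(u)/t)\,du=\xi^{**}(t)$, it follows that
$$I(A)\le4\sup_{y\in A}\int_0^M\xi^{**}(\beta(y,r/3))\,dr<\infty .$$
Apply Theorem 3. For weak $L^p$, both $\xi$ and $\xi^{**}$ are multiples of $t^{-1/p}$. ∎

**Proof of Corollary 5.** Realize $\zeta_y-\zeta_o$ as a function $f(x,y)$ on $X\times Y$. For every $\nu$ we have $\|f\|\le\int\max_y|f(x,y)|\,d\mu$. If $\nu$ is the law of a maximizing point, equality holds by Lemma 6. Apply Theorem 3(a). ∎

**Example.** Compare $[0,1]$ with the Cantor group $\{0,1\}^{\mathbb N}$, where $\rho(s,t)=2^{-n}$ if $s,t$ have exactly $n$ initial digits in common. With the uniform measures, both spaces have $\beta(y,r)\asymp r$ for $r\le1$.

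On $[0,1]$, fine grids give $K_\rho(b)\le b$, so $I\le1$. Thus $\mathrm{Lip}(M_\xi)\subset VC^1$ for every $\xi$.

On the Cantor group, let $\nu(A)=a>0$, and suppose $\int_A\rho(y,F)\,d\nu\le\sqrt b$. Whenever $2^{-n}\ge2\sqrt b/a$, Markov's inequality shows that the number $N_n$ of cylinders of length $n$ meeting $F$ is at least $a2^{n-1}$. By (7),
$$\operatorname{mst}_\rho(F)=\sum_{n\ge1}2^{-n}(N_n-1).$$
Hence $K_\rho(b;A)\ge c_ab\log(1/b)$ for small $b$. If $\tau(u)\asymp1/(u\log^2u)$ at infinity, then $I(A)=\infty$ for every $A$ of positive measure. So $\mathrm{Lip}(M_\xi)$ contains a function that is not virtually continuous. The two spaces have the same volume growth, and the spanning-tree term distinguishes them.
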